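# A short proof of the fractional De Giorgi conjecture in dimension three for $s<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Farina and Valdinoci proved that bounded monotone solutions of $(-\Delta)^s u=u-u^3$ in $\mathbb R^3$ are one-dimensional when $0<s<\frac12$. We give a short proof from first principles, based on one inequality for the positive and negative parts of a directional derivative. The proof works for an arbitrary nonlinearity and for any even measurable kernel comparable to that of $(-\Delta)^s$.

## 1. Introduction

A function $u:\mathbb R^n\to\mathbb R$ is *1D* if $u(x)=u_0(\omega\cdot x)$ for some $u_0:\mathbb R\to\mathbb R$ and some unit vector $\omega$. We give a new proof of the main theorem of [DFV].

**Theorem 1.** *Let $n\le3$ and $s\in(0,\frac12)$. Let $u\in C^2(\mathbb R^n,[-1,1])$ solve $(-\Delta)^su=u-u^3$ in $\mathbb R^n$, with $\partial_nu>0$. Then $u$ is 1D.*

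### Previous results

For $n=2$ and all $s\in(0,1)$, the corresponding statement is due to Cabré–Solà-Morales [CSM], Sire–Valdinoci [SiV] and Cabré–Sire [CS2]. For $n=3$ and $s\ge\frac12$ it is due to Cabré–Cinti [CC].

For $s<\frac12$, Dipierro, Serra and Valdinoci [DSV] proved an improvement of flatness theorem and deduced that solutions with asymptotically flat level sets are 1D. They obtained Theorem 1 under the additional assumption that $u\to\pm1$ as $x_n\to\pm\infty$. This also uses convergence and density estimates for minimizers [SV2] and the theory of nonlocal minimal surfaces [CRS, SV1, FV].

Dipierro, Farina and Valdinoci [DFV] removed the additional assumption. They classify the two limit profiles, prove that $u$ is a minimizer by means of a renormalized extension energy and sliding, and then apply [DSV].

Later, Cabré, Cinti and Serra [CCS] reduced the classification of stable solutions to that of stable nonlocal minimal cones. In $\mathbb R^3$ these cones are known to be flat for $s$ near $\frac12$ (see [CCS]) and, by recent work of Tsiamis [T], for $s$ near $0$. This route also relies on [DSV], as does every proof of the case $n=3$ of Theorem 1 that I know.

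### What is new

The proof below uses no improvement of flatness, extension problem, energy minimality, density estimate, monotonicity formula or nonlocal minimal surface. It also needs no classification of solutions in lower dimensions. Beyond elementary real analysis, it uses only Rellich's compactness theorem and the boundedness of $\nabla u$ and $D^2u$.

It proves the following more general statement, which to my knowledge is new. The analogue for the Laplacian is due to Alberti, Ambrosio and Cabré [AAC].

**Theorem 2.** *Let $s\in(0,\frac12)$, and let $K$ be an even measurable function on $\mathbb R^3$ with $\Lambda^{-1}|z|^{-3-2s}\le K(z)\le\Lambda|z|^{-3-2s}$. Put*
$$Lg(x)=\int_{\mathbb R^3}\big(g(x)-g(y)\big)K(x-y)\,dy .$$
*Let $f\in C^1(\mathbb R)$, and let $u\in C^2(\mathbb R^3)$ with $u$, $\nabla u$ and $D^2u$ bounded. If $Lu=f(u)$ and $\partial_3u>0$ in $\mathbb R^3$, then $u$ is 1D.*

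*Theorem 2 implies Theorem 1.* We use the standard regularity result [CS1, Lemma 4.4]: if $f\in C^{1,\alpha}_{\rm loc}(\mathbb R)$ with $\alpha>\max\{0,1-2s\}$, then every bounded solution of $(-\Delta)^su=f(u)$ in $\mathbb R^n$ is $C^2$, with bounded first and second derivatives. For $n=3$, Theorem 2 therefore applies with $K$ a positive multiple of $|z|^{-3-2s}$.

For $n<3$, regard $u$ as a function of the last $n$ variables of $\mathbb R^3$. Integrating $|z|^{-3-2s}$ in the other variables gives a positive multiple of the $n$-dimensional kernel, so Theorem 2 applies again. ∎

### Plan and credits

We show that a blow-down $v$ of $u$ is monotone and nonconstant in some direction $e$. We also show that, for any such $e$, the function $u$ itself is monotone in all directions near $e$. A connectedness argument then finishes the proof.

The idea that stability controls the interaction between the positive and negative parts of a derivative, and so gives a $BV$ bound, is due to Cinti, Serra and Valdinoci [CSV], building on [SV1]; see also [FS]. For the fractional Laplacian, Lemma 4(a) is known [CCS, GL], and we reprove it here. The interaction term in Lemma 3 is the "good term" of nonlocal De Giorgi iterations [CCV, Co]. Cabré and Cozzi [CCo] applied Harnack theory to the linearized equation on nonlocal minimal graphs. Enlarging a cone of monotone directions is a classical device; see for example [BHM]. The main new steps are Lemmas 5 and 6, which replace the improvement of flatness and the density estimates respectively.

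## 2. The basic inequality

From now on $u$ is as in Theorem 2. Positive constants $C,c$ depend only on $s$, $\Lambda$ and $\|u\|_\infty$. We write $h^\pm=\max\{\pm h,0\}$, $Q_r(x)=x+(-r,r)^3$ and $Q_r=Q_r(0)$.

Let $\mathcal U$ be the set of rescalings of $u$, and $\mathcal H$ the set of their directional derivatives:
$$\mathcal U=\{u(x_0+R\,\cdot):x_0\in\mathbb R^3,\ R>0\},\qquad \mathcal H=\{\partial_ew: w\in\mathcal U,\ |e|\le1\}.$$
If $h\in\mathcal H$, then $-h$ and $R\,h(x_0+R\,\cdot)$ also belong to $\mathcal H$.

The equation is used only in the next lemma.

**Lemma 3.** *Let $h\in\mathcal H$, and let $Q'\subset Q$ be cubes. Let $\eta$ be Lipschitz, with $\eta=1$ on $Q'$ and $\eta=0$ outside $Q$. Then*
$$\int_{Q'}\int_{\mathbb R^3}\frac{h^+(x)h^-(y)}{|x-y|^{3+2s}}\,dy\,dx\le \Lambda^2\Big(\int_Qh^+\Big)\,\sup_{x\in Q}\int_{\mathbb R^3}\frac{(\eta(x)-\eta(y))^2}{|x-y|^{3+2s}}\,h^+(y)\,dy. \tag{1}$$

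*Proof.* The statement is invariant under translations and dilations, so we may take $h=\partial_eu$. Put $\phi=\partial_3u>0$ and $V=f'(u)$. Since $s<\frac12$, the function $\min\{1,|z|\}K(z)$ is integrable. Hence we may differentiate the equation to get $Lh=Vh$ and $L\phi=V\phi$, and all the integrals below converge absolutely.

The functions $g=\eta h^+$ and $q=g/\phi$ are Lipschitz with compact support. We compute $J=\int(gLg-Vg^2)$ in two ways, writing $K$ for $K(x-y)$.

First, $Vg^2=q^2\phi\,L\phi$. Symmetrizing in $x$ and $y$, we get
$$J=\iint\phi(x)\phi(y)\,q(x)\big(q(x)-q(y)\big)K=\frac12\iint\phi(x)\phi(y)\big(q(x)-q(y)\big)^2K\ \ge\ 0 .$$
Second, $Vg^2=\eta^2h^+Lh$, which gives
$$J=\iint\eta(x)\big(\eta(x)-\eta(y)\big)h^+(x)h^+(y)K-\iint\eta(x)^2h^+(x)h^-(y)K .$$
Symmetrizing the first term and using $J\ge0$, we obtain
$$\iint\eta(x)^2h^+(x)h^-(y)K\le\frac12\iint\big(\eta(x)-\eta(y)\big)^2h^+(x)h^+(y)K .$$
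The last integrand is symmetric and vanishes unless $x\in Q$ or $y\in Q$. So the right side is at most the integral of that integrand over $Q\times\mathbb R^3$. The bounds on $K$ now give (1). ∎

## 3. Three consequences

For $h\in\mathcal H$ define
$$[h]=\sup_{x\in\mathbb R^3,\ 0<r\le1}\ \frac1{r^{2}}\int_{Q_r(x)}|h|,\qquad A_rh(x)=\frac1{8r^3}\int_{Q_r(x)}h,\qquad m(h,Q)=\min\Big\{\int_Qh^+,\int_Qh^-\Big\}.$$
The number $[h]$ is finite because $h$ is bounded. The quantity $m(h,Q)$ measures how far $h$ is from having a sign in $Q$.

For $x\in\mathbb R^3$ and $0<\rho\le1$ we have
$$\int_{|x-y|<\rho}\frac{|h(y)|\,dy}{|x-y|^{1+2s}}\le C[h]\rho^{1-2s},\qquad \int_{|x-y|\ge1}\frac{|h(y)|\,dy}{|x-y|^{3+2s}}\le C[h]. \tag{2}$$
The first bound follows by summing over dyadic annuli, using $2s<1$. The second follows by summing over unit cubes.

**Lemma 4.** *For $h\in\mathcal H$ and $0<r\le1$:*

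(a) $[h]\le C$;

(b) $\displaystyle\int_{Q_1}h^+\le\int_{Q_2}(A_rh)^++Cr^s$;

(c) $\displaystyle\int_{-1}^1m\big(h,Q_r(te_3)\big)\,dt\le Cr^{2+s}$.

*Proof.* Let
$$I(Q)=\iint_{Q\times Q}\frac{h^+(x)h^-(y)}{|x-y|^{3+2s}}\,dx\,dy .$$
Apply (1) with $Q'=Q_3$, $Q=Q_4$ and $\eta=(1-\operatorname{dist}(\cdot,Q_3))^+$. By (2), this gives $I(Q_3)\le C[h]^2$.

Points of $Q_r(p)$ are at distance at most $Cr$ from each other, so
$$m\big(h,Q_r(p)\big)^2\le\int_{Q_r(p)}h^+\int_{Q_r(p)}h^-\le Cr^{3+2s}\,I\big(Q_r(p)\big).$$
For fixed $x$, the set $\{p:x\in Q_r(p)\}$ has volume $8r^3$ and meets the $x_3$-axis in length at most $2r$. By Fubini's theorem,
$$\int_{Q_2}I\big(Q_r(p)\big)\,dp\le8r^3I(Q_3),\qquad\int_{-1}^1I\big(Q_r(te_3)\big)\,dt\le2rI(Q_3).$$
The Cauchy–Schwarz inequality now yields
$$\int_{Q_2}m\big(h,Q_r(p)\big)\,dp\le C[h]r^{3+s},\qquad\int_{-1}^1m\big(h,Q_r(te_3)\big)\,dt\le C[h]r^{2+s}. \tag{3}$$
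The identity $a=(a-b)^++\min\{a,b\}$ shows that $A_r(h^+)(p)=(A_rh(p))^++m(h,Q_r(p))/(8r^3)$. Therefore
$$\int_{Q_1}h^+\le\int_{Q_2}A_r(h^+)\le\int_{Q_2}(A_rh)^++C[h]r^s. \tag{4}$$
By (3) and (4), it remains only to prove (a).

Given $x\in\mathbb R^3$ and $0<\rho\le1$, let $\tilde h=\rho\,h(x+\rho\,\cdot)\in\mathcal H$. Then $[\tilde h]\le[h]$. Since $\tilde h$ is a derivative of a function bounded by $\|u\|_\infty$, the divergence theorem gives $|A_r\tilde h|\le C/r$. Applying (4) to $\pm\tilde h$, we find
$$\frac1{\rho^{2}}\int_{Q_\rho(x)}|h|=\int_{Q_1}|\tilde h|\le \frac Cr+C[h]r^s .$$
Take the supremum over $x$ and $\rho$, and fix $r$ so small that $Cr^s\le\frac12$. Since $[h]<\infty$, this proves (a). ∎

The next lemma says that an almost monotone solution is exactly monotone in a smaller cube. Put
$$T(h)=\int_{\mathbb R^3}\frac{h^+(y)}{(1+|y|)^{3+2s}}\,dy .$$

**Lemma 5.** *For every $\delta>0$ there is $\varepsilon>0$ with the following property. If $h\in\mathcal H$, $\int_{Q_2}h^-\ge\delta$ and $T(h)\le\varepsilon$, then $h\le0$ in $Q_1$.*

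*Proof.* For $j\ge0$ let $D_j=Q_{1+2^{-j}}$ and $a_j=\int_{D_j}h^+$. If $\varepsilon$ is small, then $a_j\le a_0\le C\varepsilon\le1$. Put $\gamma=\frac12-s>0$. For all $x\in\mathbb R^3$,
$$\int_{D_j}\frac{h^+(y)\,dy}{|x-y|^{1+2s}}\le Ca_j^{\gamma}. \tag{5}$$
Indeed, this is trivial if $a_j=0$. Otherwise split the integral at $|x-y|=\rho:=\sqrt{a_j}$. By (2) and Lemma 4(a), it is at most $C\rho^{1-2s}+a_j\rho^{-1-2s}\le Ca_j^\gamma$.

Fix $k\ge1$. We apply (1) with
$$Q'=D_{k+1},\qquad Q=D_k,\qquad \eta=\big(1-2^{k+1}\operatorname{dist}(\cdot,D_{k+1})\big)^+ .$$
The left side of (1) is at least $c\,\delta\,a_{k+1}$. To estimate the right side, let $x\in D_k$.

* If $y\notin D_0$, then $|x-y|\ge c(1+|y|)$. These points contribute at most $C\varepsilon$ to the integral in $y$.
* If $y\in D_0$, let $j$ be the largest index in $\{0,\dots,k\}$ with $y\in D_j$. Then $|\eta(x)-\eta(y)|\le2^{j+2}|x-y|$. For $j\ge k-1$ this follows from the Lipschitz bound on $\eta$. For $j\le k-2$ it holds because $x\in D_{j+2}$ and $y\notin D_{j+1}$, so that $|x-y|\ge2^{-j-2}$. By (5), the points with index $j$ contribute at most $C4^ja_j^\gamma$.

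Consequently
$$a_{k+1}\le\frac C\delta\Big(\varepsilon+\sum_{j=0}^k4^ja_j^\gamma\Big)a_k\qquad(k\ge1). \tag{6}$$
Let $\lambda=8^{-1/\gamma}$ and $b=a_0/\lambda\le C\varepsilon$. We claim that $a_j\le b\lambda^j$ for all $j$. This is clear for $j=0,1$. If it holds for all $j\le k$, then the sum in (6) is at most $b^\gamma\sum_j2^{-j}\le2b^\gamma$. Hence
$$a_{k+1}\le C\delta^{-1}(\varepsilon+\varepsilon^\gamma)\,a_k\le\lambda a_k,$$
provided $\varepsilon$ is small enough, independently of $k$ and $h$. This proves the claim. Thus $\int_{Q_1}h^+\le\lim_j a_j=0$. ∎

The last lemma controls a solution on a line by its $L^1$ norm in a cube. The idea is to grow a cube from a point, while moving its center in a direction in which the solution is almost increasing.

**Lemma 6.** *For $w\in\mathcal U$, $\kappa\in\mathbb R$ and $0<\rho\le\frac12$,*
$$\int_{-1}^1|w(te_3)-\kappa|\,dt\le\rho^{-3}\int_{Q_2}|w-\kappa|+C\rho^s .$$

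*Proof.* Fix $p=te_3$ with $|t|\le1$. For $0<r\le\rho$ and $i=1,2,3$, let $\sigma_i(r)=1$ if $\int_{Q_{2r}(p)}\partial_iw\ge0$, and $\sigma_i(r)=-1$ otherwise. These functions are measurable, and
$$\int_{Q_{2r}(p)}\big(\sigma_i(r)\,\partial_iw\big)^-=m\big(\partial_iw,Q_{2r}(p)\big).$$
With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$, define
$$x(r)=p+\int_0^r\sigma(\tau)\,d\tau,\qquad W(r)=\frac18\int_{Q_1}w\big(x(r)+ry\big)\,dy .$$
Then $W$ is Lipschitz and $W(0)=w(p)$. For $r>0$, $W(r)$ is the average of $w$ over the cube $Q_r(x(r))\subset Q_{2r}(p)\subset Q_2$.

For $y\in Q_1$ we have $\sigma_i+y_i=(1+\sigma_iy_i)\sigma_i$ and $0\le1+\sigma_iy_i\le2$. So, for almost every $r$,
$$W'(r)=\frac18\sum_{i=1}^3\int_{Q_1}(\sigma_i+y_i)\,\partial_iw\big(x(r)+ry\big)\,dy\ \ge\ -\frac1{4r^3}\sum_{i=1}^3m\big(\partial_iw,Q_{2r}(p)\big).$$
Integrating over $(0,\rho)$, and using $W(\rho)-\kappa\le\rho^{-3}\int_{Q_2}|w-\kappa|$, we obtain
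$$w(te_3)-\kappa\le\rho^{-3}\int_{Q_2}|w-\kappa|+\sum_{i=1}^3\int_0^\rho m\big(\partial_iw,Q_{2r}(te_3)\big)\,\frac{dr}{r^3}.$$
The same argument with $-w$ and $-\kappa$ gives the same bound for $\kappa-w(te_3)$. Now integrate over $t\in(-1,1)$. By Lemma 4(c), the last term contributes at most $C\int_0^\rho r^{s-1}dr\le C\rho^s$. The first term contributes at most $\rho^{-3}\int_{Q_2}|w-\kappa|$, because the average defining $W(\rho)$ carries a factor $\frac18$ that we have not used. ∎

## 4. Proof of Theorem 2

By Lemma 4(a), the family $\mathcal U$ is bounded in $W^{1,1}_{\rm loc}(\mathbb R^3)$. By Rellich's theorem there are $R_k\to\infty$ such that
$$u_k:=u(R_k\,\cdot)\to v\quad\text{in }L^1_{\rm loc}(\mathbb R^3).$$
Derivatives of $v$, and their signs, are understood in the sense of distributions. Clearly $\partial_3v\ge0$. If $Q$ is a cube and $\varphi\in C_c^\infty(Q)$ satisfies $0\le\varphi\le1$, then
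$$\liminf_{k\to\infty}\int_Q(\partial_eu_k)^\pm\ge\pm\langle\partial_ev,\varphi\rangle. \tag{7}$$

**Step 1. The function $v$ is not constant.**

Let $\ell_\pm=\lim_{t\to\pm\infty}u(te_3)$, so that $\ell_-<\ell_+$. Suppose that $v\equiv\kappa$. Apply Lemma 6 to $u_k$ and let $k\to\infty$. This gives $|\ell_+-\kappa|+|\ell_--\kappa|\le C\rho^s$ for every $\rho\in(0,\frac12]$. Hence $\ell_+=\ell_-$, a contradiction.

**Step 2. There is $e$ with $\partial_ev\le0$ and $\partial_ev\ne0$.**

If $\partial_3v\ne0$, take $e=-e_3$. Otherwise $v$ is independent of $x_3$. By Step 1 there is a unit vector $e$ with $\partial_ev\ne0$. It suffices to show that $\partial_ev$ has a sign, since we may replace $e$ by $-e$.

Suppose that it does not. Then there are $a,\delta>0$ and $\varphi_\pm\in C_c^\infty(Q_a)$ with $0\le\varphi_\pm\le1$ and $\pm\langle\partial_ev,\varphi_\pm\rangle\ge\delta$. The same inequalities hold for all translates of $\varphi_\pm$ in the direction $e_3$. By (7),
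$$\liminf_{k\to\infty}m\big(\partial_eu_k,Q_a(te_3)\big)\ge\delta\qquad\text{for every }t\in\mathbb R .$$
For $N\ge a$, Lemma 4(c) with $h=N(\partial_eu_k)(N\,\cdot)$ and $r=a/N$ reads
$$\int_{-1}^1m\big(\partial_eu_k,Q_a(Nte_3)\big)\,dt\le Ca^{2+s}N^{-s}.$$
Fatou's lemma gives $2\delta\le Ca^{2+s}N^{-s}$, which is false for large $N$.

**Step 3. If $\partial_ev\le0$ and $\partial_ev\neq0$, then $\partial_{e'}u\le0$ in $\mathbb R^3$ for all $e'$ in a neighborhood of $e$.**

We may assume that $|e|=\frac12$. Multiplying all the $R_k$ by a fixed large number $N$ replaces $v$ by $v(N\,\cdot)$. So we may also assume that $\partial_ev\ne0$ in $Q_2$. By (7), there is $\delta>0$ such that
$$\int_{Q_2}(\partial_eu_k)^-\ge2\delta\qquad\text{for all large }k. \tag{8}$$

Fix $r\in(0,1]$, and let $\nu$ be the outer normal of $Q_r$. By the divergence theorem,
$$A_r\partial_eu_k(x)=\frac1{8r^3}\int_{\partial Q_r}u_k(x+z)\,e\cdot\nu(z)\,dS(z).$$
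Hence $A_r\partial_eu_k$ converges in $L^1_{\rm loc}$. Its limit is $(8r^3)^{-1}\mathbf 1_{Q_r}*\partial_ev\le0$. Lemma 4(b), applied to translates of $\partial_eu_k$, gives
$$\limsup_{k\to\infty}\int_{Q_1(z)}(\partial_eu_k)^+\le Cr^s\qquad\text{for every }z\in\mathbb R^3.$$
Since $r$ is arbitrary, these integrals tend to $0$. They are uniformly bounded by Lemma 4(a). By dominated convergence,
$$T(\partial_eu_k)\le C\sum_{z\in\mathbb Z^3}(1+|z|)^{-3-2s}\int_{Q_1(z)}(\partial_eu_k)^+\longrightarrow0. \tag{9}$$

Again by Lemma 4(a), replacing $e$ by $e'$ changes the left sides of (8) and (9) by at most $C|e-e'|$, uniformly in $k$. Thus, if $|e-e'|$ is small, $h=\partial_{e'}u_k$ satisfies the hypotheses of Lemma 5 for all large $k$. It follows that $\partial_{e'}u\le0$ in $Q_{R_k}$ for all large $k$, and hence in $\mathbb R^3$.

**Step 4. Conclusion.**

Consider the linear subspace $Z=\{e\in\mathbb R^3:\partial_ev=0\}$ and the set
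$$G=\{e\in\mathbb R^3\setminus Z:\ \partial_ev\le0\}.$$
The set $G$ is relatively closed in $\mathbb R^3\setminus Z$, and it is nonempty by Step 2. It is open by Step 3, because $\partial_{e'}u\le0$ implies $\partial_{e'}v\le0$. It is not all of $\mathbb R^3\setminus Z$, because $G\cap(-G)=\emptyset$.

Therefore $\mathbb R^3\setminus Z$ is disconnected. So $Z$ is a plane, and $G$ is one of the two open half-spaces that it bounds. By Step 3, $\partial_eu\le0$ for every $e\in G$, and by continuity for every $e\in Z$. Since $Z=-Z$, we get $\partial_eu=0$ for all $e\in Z$. Hence $u$ is 1D. ∎

**Remark.** The restriction on the dimension enters through Lemma 4(c). In $\mathbb R^n$ the same computation gives the exponent $\frac{n+1}2+s$. Lemma 6 and Step 2 need this exponent to exceed $n-1$, which means $n<3+2s$.

## References

[AAC] G. Alberti, L. Ambrosio, X. Cabré, *On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property*, Acta Appl. Math. 65 (2001).

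[BHM] H. Berestycki, F. Hamel, R. Monneau, *One-dimensional symmetry of bounded entire solutions of some elliptic equations*, Duke Math. J. 103 (2000).

[CC] X. Cabré, E. Cinti, *Energy estimates and 1-D symmetry for nonlinear equations involving the half-Laplacian*, Discrete Contin. Dyn. Syst. 28 (2010); and *Sharp energy estimates for nonlinear fractional diffusion equations*, Calc. Var. PDE 49 (2014).

[CCS] X. Cabré, E. Cinti, J. Serra, *Stable solutions to the fractional Allen–Cahn equation in the nonlocal perimeter regime*, arXiv:2111.06285.

[CCo] X. Cabré, M. Cozzi, *A gradient estimate for nonlocal minimal graphs*, Duke Math. J. 168 (2019).

[CS1] X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians, I*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014).

[CS2] X. Cabré, Y. Sire, *Nonlinear equations for fractional Laplacians, II*, Trans. Amer. Math. Soc. 367 (2015).

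[CSM] X. Cabré, J. Solà-Morales, *Layer solutions in a half-space for boundary reactions*, Comm. Pure Appl. Math. 58 (2005).

[CCV] L. Caffarelli, C. H. Chan, A. Vasseur, *Regularity theory for parabolic nonlinear integral operators*, J. Amer. Math. Soc. 24 (2011).

[CRS] L. Caffarelli, J.-M. Roquejoffre, O. Savin, *Nonlocal minimal surfaces*, Comm. Pure Appl. Math. 63 (2010).

[CSV] E. Cinti, J. Serra, E. Valdinoci, *Quantitative flatness results and BV-estimates for stable nonlocal minimal surfaces*, J. Differential Geom. 112 (2019).

[Co] M. Cozzi, *Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes*, J. Funct. Anal. 272 (2017).

[DFV] S. Dipierro, A. Farina, E. Valdinoci, *A three-dimensional symmetry result for a phase transition equation in the genuinely nonlocal regime*, Calc. Var. PDE 57 (2018).

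[DSV] S. Dipierro, J. Serra, E. Valdinoci, *Improvement of flatness for nonlocal phase transitions*, Amer. J. Math. 142 (2020).

[FS] A. Figalli, J. Serra, *On stable solutions for boundary reactions: a De Giorgi-type result in dimension 4+1*, Invent. Math. 219 (2020).

[FV] A. Figalli, E. Valdinoci, *Regularity and Bernstein-type results for nonlocal minimal surfaces*, J. Reine Angew. Math. 729 (2017).

[GL] C. Gui, Q. Li, *Some energy estimates for stable solutions to fractional Allen–Cahn equations*, arXiv:1904.07443.

[SV1] O. Savin, E. Valdinoci, *Regularity of nonlocal minimal cones in dimension 2*, Calc. Var. PDE 48 (2013).

[SV2] O. Savin, E. Valdinoci, *Γ-convergence for nonlocal phase transitions*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012); and *Density estimates for a variational model driven by the Gagliardo norm*, J. Math. Pures Appl. 101 (2014).

[SiV] Y. Sire, E. Valdinoci, *Fractional Laplacian phase transitions and boundary reactions: a geometric inequality and a symmetry result*, J. Funct. Anal. 256 (2009).

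[T] R. Tsiamis, *Stable $s$-minimal cones in $\mathbb R^3$ are flat for $s$ close to zero*, arXiv:2608.21340.
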